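# Two-color localized modes as the global attractor of a quadratic interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance behavior of an arbitrary beam at a thin quadratically nonlinear interface between two linear media. For all material parameters, we prove that every finite-energy input splits into linear radiation, at most one localized mode, and a uniformly vanishing remainder. In particular, periodic and quasiperiodic breathers do not exist. For nonnegative mismatch, with at most two exceptional values of the layer detuning, the mode converges up to its phase. The lowest mode power is the exact threshold for self-trapping.

---

Parametric coupling between a fundamental-frequency (FF) wave and its second harmonic (SH) can balance diffraction [1], even when the coupling is confined to one thin layer. Sukhorukov, Kivshar, and Bang [2] found the *two-color localized modes* of such a layer in closed form. They described the formation of these modes in the undepleted-pump approximation and in simulations with Gaussian inputs. Later studies addressed linear stability and systems of two layers [3,4]. These results leave open what an arbitrary beam does. It might, for example, settle into a state that exchanges power between the harmonics forever.

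The question is also of mathematical interest. For a scalar Schrödinger field with a point nonlinearity, well-posedness is known [5], as is attraction to certain modes for nearby data [6]. Komech and Komech [7] proved attraction for *all* data in the Klein–Gordon case. They showed that limiting fields have their spectrum in the gap of the linear medium, and then applied the Titchmarsh convolution theorem. For paraxial waves the gap is a half-line, and the second step fails [8]. Comech's rigidity theorem for Schrödinger equations [9] assumes a compact spectrum.

The purpose of this paper is to prove global attraction for the model of Ref. [2], with no assumption of smallness, symmetry, or stability. We follow Ref. [7] in reducing the problem to nonradiating fields. To treat the infinite gap, we continue these fields to complex propagation distances and classify their singularities. The quadratic coupling allows poles of every order at the level of leading powers, so a global argument is needed to exclude them.

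We consider the normalized equations

$$
\begin{aligned}
&iu_z+u_{xx}+\nu_1(x)u+\delta(x)(\alpha_1u+\bar u v)=0,\\
&iv_z+\sigma v_{xx}+\nu_2(x)v+\delta(x)(\alpha_2v+u^2)=0,
\end{aligned}\tag{1}
$$

where $\sigma>0$, $\nu_j(x)=\nu_j^\pm$ for $\pm x>0$, and $\alpha_j,\nu_j^\pm$ are arbitrary real numbers. We write $\Psi=(\psi_1,\psi_2)=(u,v)$, $d_1=1$, $d_2=\sigma$, and

$$
a(z)=u(0,z),\qquad b(z)=v(0,z),\qquad F_1=\bar ab,\qquad F_2=a^2 .
$$

The power is $P=\int(|u|^2+|v|^2)\,dx$, and the Hamiltonian is

$$
H=\int\Big(|u_x|^2+\frac\sigma2|v_x|^2-\nu_1|u|^2-\frac{\nu_2}2|v|^2\Big)dx-V,
$$

with $V=\alpha_1|a|^2+\frac12\alpha_2|b|^2+\mathrm{Re}(a^2\bar b)$. We set $\omega_j=\max\nu_j^\pm$ and $\tilde\omega_j=\min\nu_j^\pm$, and define the mismatch $\beta=2\omega_1-\omega_2$. The linear response of the interface is described by

$$
m_j(k)=S_j(k)-\alpha_j,\qquad S_j(k)=\sqrt{d_j}\,\big(\sqrt{k-\omega_j}+\sqrt{k-\tilde\omega_j}\big).
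$$

Every input in $H^1\times H^1$ generates a unique solution, bounded and continuous in this space for $z\in\mathbb R$, which conserves $P$ and $H$. The argument is standard. Since $|V|\le C(P)(1+\|\Psi_x\|_2^{3/2})$, Galerkin approximations are bounded in $H^1$. A subsequence converges to a weak solution with constant $P$ and $H(z)\le H(0)$. For the difference of two solutions, the Laplace transform of the interface value equals that of the source divided by $m_j(k)$. On the line $\mathrm{Im}\,k=-\eta$ we have $|m_j|\ge c\sqrt\eta$ for large $\eta$, so Plancherel's theorem gives uniqueness. Reversibility then gives conservation of $H$ and strong continuity.

*Stationary modes and main results.* The two-color modes [2] are

$$
u=Ae^{ikz-\mu_1^\pm|x|},\quad v=Be^{2ikz-\mu_2^\pm|x|},\quad |A|^2=m_1(k)m_2(2k)>0,\quad B=\frac{A^2}{m_2(2k)},\tag{2}
$$

where $\mu_j^\pm=[(jk-\nu_j^\pm)/d_j]^{1/2}$ and $k>\max(\omega_1,\omega_2/2)$. Their power is

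$$
\mathcal P(k)=m_1(k)m_1'(k)m_2(2k)+m_1(k)^2m_2'(2k).\tag{3}
$$

If $m_2$ has a zero $k_2>\omega_2$, there are also pure SH modes, with $A=0$, $2k=k_2$, and arbitrary $B$. Let $\mathcal M$ be the set of profiles of all these modes, together with zero. Let $P_{\rm th}$ be the infimum of $P$ over $\mathcal M\setminus\{0\}$.

The *spectrum* of a function of $z$ is the support of its Fourier transform, with the convention $\operatorname{spec}e^{ikz}=\{k\}$. We call a solution *nonradiating* if $\operatorname{spec}\psi_j(x,\cdot)\subset[\omega_j,\infty)$ for all $x$ and $j=1,2$. We prove four statements.

**(I)** *Every nonradiating solution is a stationary mode or zero.*

**(II)** *For every solution there are profiles $\Phi_z\in\mathcal M$, and a continuous-spectrum solution $\Psi_{\rm rad}$ of the linear part of Eqs. (1), such that*

$$
\Psi(z)=\Phi_z+\Psi_{\rm rad}(z)+\mathcal R(z),\qquad \|\partial_x\mathcal R(z)\|_2+\|\mathcal R(z)\|_\infty\to0\quad(z\to+\infty).\tag{4}
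$$

*Every solution that is periodic or quasiperiodic in $z$ is a stationary mode or zero.*

**(III)** *Suppose that $\beta=0$, or that $\beta>0$ and $\alpha_2\notin\{S_2(\omega_2),S_2(2\omega_1)\}$. Then one can take $\Phi_z=(e^{i\vartheta(z)}\phi_1,e^{2i\vartheta(z)}\phi_2)$ with a fixed $(\phi_1,\phi_2)\in\mathcal M$.*

**(IV)** *If $P<P_{\rm th}$, one can take $\Phi_z=0$. If also $m_1(\omega_1)>0$ and $m_2(\omega_2)>0$, then $\mathcal R\to0$ in $H^1$. Every power above $P_{\rm th}$ is carried by some mode.*

We use three classical facts [10].

- **Titchmarsh.** For functions whose spectra are bounded below, $\inf\operatorname{spec}$ is additive under multiplication.
- **Krein.** An entire function that is a ratio of bounded holomorphic functions in each of the half-planes $\pm\mathrm{Im}\,z>0$ has exponential type.
- **Multiplier bound.** Let $D=-i\partial_z$. If $|M^{(l)}(k)|\le C_0(1+|k|)^{-\theta-l}$ for $l=0,1,2$ and some $\theta>0$, then $M(D)$ is convolution with a kernel of $L^1$ norm at most $C_\theta C_0$.

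*Nonradiating fields.* A bounded function with spectrum in $[\omega,\infty)$ extends holomorphically to $\mathrm{Im}\,z>0$, where it is $O(e^{-\omega\,\mathrm{Im}z})$. For a nonradiating solution this applies to $\psi_j$ and, by Eqs. (1), to $F_j$. We denote the extension of $F_1$ by $f$.

Along a vertical line in the $z$ plane, Eqs. (1) become heat equations on the half-lines $\pm x>0$. A bounded ancient solution of such an equation is determined by its boundary values, so

$$
\psi_j(x,z)=\int_0^\infty\frac{|x|\,e^{-x^2/(4d_jy)+\nu_j^\pm y}}{2\sqrt{\pi d_j}\,y^{3/2}}\,\psi_j(0,z+iy)\,dy .\tag{5}
$$

For $\mathrm{Im}\,z>0$, the jump conditions at $x=0$ therefore read

$$
m_1(D)a=f,\qquad m_2(D)b=a^2,\tag{6}
$$

where the square roots are the usual fractional powers,

$$
\sqrt{D-\nu}\;h(z)=\frac1{2\sqrt\pi}\int_0^\infty\frac{h(z)-e^{\nu y}h(z+iy)}{y^{3/2}}\,dy.\tag{7}
$$

These operators do not lower the bottom of the spectrum.

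If $a\equiv0$, then $\operatorname{spec}b\subset\{\omega_2,k_2\}$. By Eq. (5), the frequency $\omega_2$ would carry infinite power, so the solution is a pure SH mode or zero. From now on $a\not\equiv0$, and hence $b\not\equiv0$. We put $p=\inf\operatorname{spec}a\ge\omega_1$.

We first show that $a$ and $b$ are analytic across the real axis, using a high-frequency contraction of the kind employed for attractors in Ref. [11]. Write $h^\sharp(z)=\overline{h(\bar z)}$. Let $\chi$ be smooth, with $\chi=0$ for $k\le1$ and $\chi=1$ for $k\ge2$. For large $R$, Eqs. (6) give on the real axis

$$
a=a_R+\frac{\chi(D/R)}{m_1(D)}(a^\sharp b),\qquad b=b_R+\frac{\chi(D/R)}{m_2(D)}a^2.\tag{8}
$$

Here $a_R=[1-\chi(|D|/R)]a$, and $b_R$ is defined likewise. Both are entire, and are bounded on the strip $|\mathrm{Im}\,z|<1/R$ uniformly in $R$. The kernels of the two multipliers in Eqs. (8) tend to zero in $L^1$ as $R\to\infty$.

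With $a_R,b_R$ regarded as given, Eqs. (8) thus define a contraction on a ball of fixed large radius. This holds both for bounded functions on $\mathbb R$ and for bounded holomorphic functions on the strip. The two fixed points coincide on $\mathbb R$, so $a$, $b$, and $f$ are holomorphic for $\mathrm{Im}\,z>-1/R$. The relation

$$
a^\sharp=f/b\tag{9}
$$

now continues $a$ to a meromorphic function on $\mathbb C$, with poles only in the lower half-plane.

Next we show that

$$
a\text{ has finitely many poles}\ \Longrightarrow\ e^{-ipz}a\text{ is rational and }\inf\operatorname{spec}b=2p.\tag{10}
$$

Choose a nonzero polynomial $T$ such that $\varphi=Ta$ is entire. By Eq. (9) and Krein's theorem, $\varphi$ has exponential type. It grows at most polynomially on $\mathbb R$, so its spectrum is compact by the Paley–Wiener–Schwartz theorem. This spectrum lies in $[p,q]$, where $q$ is its maximum.

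Applying Titchmarsh's theorem to $\varphi^\sharp b=T^\sharp f$ gives $\inf\operatorname{spec}b-q\ge p$. The second of Eqs. (6) gives $\inf\operatorname{spec}b\le\inf\operatorname{spec}a^2=2p$. Hence $q=p$ and $e^{-ipz}\varphi$ is a polynomial, which proves (10).

If $a$ has no poles, then (10) and boundedness give $a=Ae^{ipz}$. Equations (5), (6), and (9), together with finiteness of the power, then yield a mode (2). To prove (I), it remains to exclude poles.

*Complex singularities.* Let $z_0$ be a pole of $a$ of order $n$, and put $z=z_0+is$. Write the principal parts of $a$ and $a^2$ at $z_0$ as $\int_0^\infty\Pi_j(k)e^{-ks}dk$, $j=1,2$. The polynomials $\Pi_1$ and $\Pi_2$ have degrees $n-1$ and $2n-1$. Choose a ray $\arg s=\theta$, with $|\theta|<\pi/3$, that meets no other pole. We claim that $f$ and $b$ continue along this ray toward $s=0$, and that for large $R$

$$
f\equiv\int_R^\infty m_1\Pi_1\,e^{-ks}dk,\qquad b\equiv\int_R^\infty\frac{\Pi_2}{m_2}\,e^{-ks}dk,\tag{11}
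$$

modulo functions holomorphic at $s=0$.

To see this, consider

$$
h=\chi(D/R)a-\int\chi(k/R)\Pi_1(k)e^{-ks}dk .
$$

This function is bounded on $\mathbb R$, has spectrum in $[R,\infty)$, and is holomorphic near the closed ray. Expand $m_1(k)/k=\sum_{l\ge1}c_lk^{-l/2}$, with $R$ so large that the series converges absolutely at $k=R/2$. Then

$$
m_1(D)h(z)=D\int_0^{\infty e^{i\theta}}\sum_{l\ge1}\frac{c_l\,y^{l/2-1}}{\Gamma(l/2)}\,h(z+iy)\,dy
$$

is also holomorphic near the closed ray. All omitted low-frequency terms are entire, so the first relation in (11) follows. The second follows in the same way, with $a^2$ and $1/m_2$ in place of $a$ and $m_1$.

Modulo entire functions, $\int_R^\infty k^\tau e^{-ks}dk$ equals $\Gamma(\tau+1)s^{-\tau-1}$, unless $\tau=-l$ is a negative integer. In that case it equals $(-1)^ls^{l-1}\log s/(l-1)!$. The entire remainders are $O(R^\tau)$ locally uniformly as $\tau\to-\infty$, so Eqs. (11) may be integrated term by term.

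Thus $f$ and $b$ are combinations of $1$, $s^{1/2}$, and $\log s$ with coefficients meromorphic at $s=0$. These three functions are linearly independent over such coefficients. Since $a^\sharp$ is holomorphic at $z_0$, the identity $f=a^\sharp b$ holds for each of the three parts separately.

There is no logarithm in $f$, and hence none in $b$. In the decomposition

$$
\frac{\Pi_2}{m_2}=\frac{\alpha_2\Pi_2}{S_2^2-\alpha_2^2}+\frac{S_2\Pi_2}{S_2^2-\alpha_2^2},\tag{12}
$$

the first term contains the integer powers of $k$ and the second the half-integer powers. The first term must therefore be a polynomial. Either $\alpha_2=0$, or $S_2^2$ is rational. In the latter case $\omega_2=\tilde\omega_2$, and for $\alpha_2\ne0$ the linear polynomial $S_2^2-\alpha_2^2$ divides $\Pi_2$.

We now compare the half-integer parts. For $\tau=-\frac12,\frac12,\dots$, a term $(k-\nu)^\tau$ contributes $\Gamma(\tau+1)e^{-\nu s}s^{-\tau-1}$. When $\omega_2\ne\tilde\omega_2$, we use that $1/S_2$ is proportional to $\sqrt{k-\omega_2}-\sqrt{k-\tilde\omega_2}$. The result is

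$$
a^\sharp=s^{n}\,\frac{e^{-\omega_1s}N+e^{-\tilde\omega_1s}\tilde N}{e^{-\omega_2s}Q-e^{-\tilde\omega_2s}\tilde Q}\qquad(\omega_2\ne\tilde\omega_2),\tag{13}
$$

$$
a^\sharp=s^{n-1}\,\frac{e^{-\omega_1s}N+e^{-\tilde\omega_1s}\tilde N}{e^{-\omega_2s}Q}\qquad(\omega_2=\tilde\omega_2).\tag{14}
$$

Here $N,\tilde N$ are polynomials in $s$ of degree at most $n-1$, and $Q,\tilde Q$ are polynomials of degree at most $2n-1$. The leading powers of $k$ give

$$
N(0)=\tilde N(0)\ne0,\qquad Q(0)=\tilde Q(0)\neq0 .\tag{15}
$$

If $\alpha_2\ne0$, then $\deg Q\le2n-2$. By analytic continuation, Eqs. (13) and (14) hold in the whole plane, so any one pole determines the FF amplitude everywhere.

*Exclusion of poles.* Suppose first that $\omega_2\ne\tilde\omega_2$. By Eq. (13), as $z\to-i\infty$ the function $e^{i(\omega_2-\omega_1)z}a^\sharp$ differs by an exponentially small term from a nonzero multiple of $s^nN/Q$. This rational function of $z$ is determined by $a$ alone, and it vanishes at $z_0$. Since $z_0$ was an arbitrary pole, there are only finitely many poles.

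By (10), $a^\sharp=e^{ps}W$ with $W$ rational. Distinct exponentials are linearly independent over the rational functions. Equation (13) therefore forces $\omega_1\ne\tilde\omega_1$, $WQ=s^nN$, and $-W\tilde Q=s^n\tilde N$. Hence $N/Q=-\tilde N/\tilde Q$, which contradicts Eq. (15).

Suppose next that $\omega_2=\tilde\omega_2$. By Eq. (14), $a$ has at most $2n-1$ poles counted with multiplicity. Choosing $z_0$ of least order, we see that it is the only pole. Comparison of (10) with Eq. (14) gives $\omega_1=\tilde\omega_1$ and $p=\omega_2-\omega_1$. Consequently

$$
\lambda:=p-\omega_1=2p-\omega_2\ge0 .
$$

The point $\bar z_0$ corresponds to $s=s_0:=2|\mathrm{Im}\,z_0|$, and by Eq. (14) $a$ has a zero of order $n-1$ there. Since $a$ is bounded on $\mathbb R$, it follows that $a=Ce^{-ps}r(s)$ and $a^\sharp=\bar Ce^{p(s-s_0)}r^\sharp(s)$, where

$$
r=\frac{(s_0-s)^{n-1}(1+\gamma s)}{s^n},\qquad r^\sharp=\frac{s^{n-1}[1+\bar\gamma(s_0-s)]}{(s_0-s)^n},
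$$

with complex constants $\gamma$ and $C\neq0$. Put $b=C^2e^{-2ps}G(s)$ and $\kappa=|C|^2e^{-ps_0}$. For real $s>s_0/2$, Eqs. (6) become

$$
(2\Lambda-\alpha_1)r=\kappa\,r^\sharp G,\qquad(2\sqrt\sigma\,\Lambda-\alpha_2)G=r^2,\tag{16}
$$

where

$$
\Lambda X(s)=\frac1{2\sqrt\pi}\int_0^\infty\frac{X(s)-e^{-\lambda y}X(s+y)}{y^{3/2}}\,dy,\qquad\Lambda^2=\lambda-\partial_s .
$$

The left side of the first of Eqs. (16) is regular at $s_0$, so $G$ vanishes there to order at least $n$.

We claim that $\gamma$ is real, and may assume $\gamma\ne0$. If $X'=O(s^{-2})$ as $s\to+\infty$, then $|X(s)-X(s+y)|\le \mathrm{const}\cdot\min(y/s^2,1/s)$. Hence $\Lambda X=\sqrt\lambda\,X+O(s^{-3/2})$. This applies to $r$. It also applies to $G$, by the first of Eqs. (16), because $(\Lambda r)'=\Lambda r'=O(s^{-2})$ and $r^\sharp$ has a nonzero limit. Eliminating $G$ from Eqs. (16), we obtain

$$
\kappa\,rr^\sharp=(2\sqrt\lambda-\alpha_1)(2\sqrt{\sigma\lambda}-\alpha_2)+O(s^{-3/2}).
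$$

Direct expansion gives $rr^\sharp=|\gamma|^2+(\bar\gamma-\gamma)/s+O(s^{-2})$, so $\gamma=\bar\gamma$.

Let $n\ge2$. Applying $2\sqrt\sigma\Lambda+\alpha_2$ to the second of Eqs. (16) gives

$$
\big[4\sigma(\lambda-\partial_s)-\alpha_2^2\big]G=(2\sqrt\sigma\,\Lambda+\alpha_2)\,r^2 .
$$

At $s=s_0$ we have $G=G'=r=0$. Therefore

$$
\int_0^\infty e^{-\lambda y}\,r(s_0+y)^2\,y^{-3/2}dy=0 ,
$$

which is impossible because $r$ is real and not identically zero.

Finally, let $n=1$. Equation (14) gives $r^\sharp\propto1/Q$, so $\gamma=0$ and $Q\propto s_0-s$. The degree bound on $Q$ forces $\alpha_2=0$. Since $r=1/s$, we have $\Pi_2\propto k-2p$, and Eq. (12) gives $Q\propto1-2\lambda s$. Hence $\lambda=1/(2s_0)>0$. By (10), the spectrum of $b$ lies strictly above $\omega_2$, so the second of Eqs. (16) can be inverted:

$$
G(s_0)=\frac1{2\sqrt{\pi\sigma}}\int_0^\infty\frac{e^{-\lambda y}\,dy}{\sqrt y\,(s_0+y)^2}>0 .
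$$

This contradicts $G(s_0)=0$. Thus $a$ has no poles, and (I) is proved.

*Radiation.* Now let $\Psi$ be any solution. We treat one harmonic at a time, drop the index $j$, and multiply $\psi$ and $F$ by $e^{-i\omega z}$. Then

$$
i\psi_z=K\psi-\delta(x)F,\qquad K=-d\,\partial_x^2+\omega-\nu(x)-\alpha\delta(x).
$$

The operator $K$ has absolutely continuous spectrum $[0,\infty)$, and otherwise at most one eigenvalue $E_0<0$. Since $\langle\delta,(K+k)^{-1}\delta\rangle=1/m(\omega+k)$, the spectral measure of $\delta$ has the density

$$
\rho(E)=\frac1\pi\,\mathrm{Im}\,\frac1{m(\omega-E-i0)},\qquad E>0 .
$$

This density is positive and continuous, and is comparable to $E^{-1/2}$ at infinity. It is bounded if $m(\omega)\ne0$.

The part of $\psi$ orthogonal to the cyclic subspace of $\delta$ evolves linearly. The remaining continuous-spectrum part is represented by

$$
\hat\psi(E,z)=e^{-iEz}\Big[\hat\psi(E,0)+i\int_0^ze^{iEt}F(t)\,dt\Big].\tag{17}
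$$

Its $H^1$ norm is equivalent to its norm in $L^2((1+E)\rho\,dE)$. Hence $\int_{-Z}^Ze^{iEt}F\,dt$ is bounded in this space uniformly in $Z$. It follows that the Fourier transform of $F$ at $k=-E<0$ belongs to the same space.

Fix $\varepsilon>0$ and a smooth function $\zeta(k)$, equal to $1$ for $k\le-\varepsilon$ and to $0$ for $k\ge-\varepsilon/2$. We have just shown that $F_r=\zeta(D)F\in H^{1/4}(\mathbb R)$. For $E\ge2\varepsilon$, Eq. (17) becomes

$$
\hat\psi=e^{-iEz}\Big[\hat\psi(E,0)-Y(E,0)+i\int_0^ze^{iEt}F_r\,dt\Big]+Y(E,z),\qquad Y=\frac{1-\zeta(D)}{E+D}F.\tag{18}
$$

Indicator functions of intervals are uniformly bounded multipliers on $H^{1/4}$. By density, the bracket therefore converges in $L^2([2\varepsilon,\infty),(1+E)\rho\,dE)$ as $z\to\infty$. The multiplier bound with $\theta=1/8$ gives $|Y|+|\partial_EY|\le C_\varepsilon E^{-7/8}$. The functions $Y(\cdot,z)$ thus form a precompact set in the same space.

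By the Riemann–Lebesgue lemma, the continuous-spectrum part of $e^{izK}\psi(z)$ then converges weakly in $H^1$ to some $g$. As in Ref. [12], we take $\psi_{\rm rad}=e^{-izK}g$ as the radiation. It tends weakly to zero. Put $w=\psi-\psi_{\rm rad}$. By Eq. (18), the part of $w(z)$ outside the spectral interval $[0,2\varepsilon)$ is asymptotically precompact in $H^1$.

The remaining part is small in the seminorm

$$
[\phi]^2=\int\big(d|\phi_x|^2+(\omega-\nu)|\phi|^2\big)dx=\langle K\phi,\phi\rangle+\alpha|\phi(0)|^2 .
$$

Indeed, for $\phi$ in that spectral interval, $[\phi]^2\le\big(2\varepsilon+|\alpha|\int_0^{2\varepsilon}\rho\,dE\big)\|\phi\|_2^2$. Since $\varepsilon$ is arbitrary, we conclude that

$$
z_l\to\infty,\quad\psi(z_l)\rightharpoonup\phi\ \text{ in }H^1\quad\Longrightarrow\quad[w(z_l)-\phi]\to0.\tag{19}
$$

Let $\Omega$ be the set of weak limit points of $\Psi(z)$ as $z\to\infty$. The solution is bounded in $H^1$ and Lipschitz in $H^{-1}$. Along a subsequence, therefore, $\Psi(z_l+z)$ converges weakly for every $z$, and its interface values converge locally uniformly. The limit $\Psi^\infty$ solves Eqs. (1). We may also assume that the phases $e^{i\omega_jz_l}$ converge.

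This limit is nonradiating. The translates of $F_r$ tend weakly to zero for each $\varepsilon$, so $\operatorname{spec}F^\infty\subset[0,\infty)$. By Eq. (18), the continuous-spectrum part of $\psi^\infty$ with $E\ge2\varepsilon$ is $(E+D)^{-1}F^\infty$, whose spectrum also lies in $[0,\infty)$. The coefficient $c$ of the eigenfunction, if there is one, satisfies $(D+E_0)c=F^\infty$ with $E_0<0$, and so has the same property. Letting $\varepsilon\to0$ proves the claim.

By (I), $\Omega\subset\mathcal M$. Restore the factors $e^{i\omega_jz}$. By (19), the distance from $\Psi-\Psi_{\rm rad}$ to $\Omega$ in the seminorm tends to zero, and we choose $\Phi_z\in\Omega$ accordingly. Since $\mathcal R$ is bounded in $L^2$ and $\|\mathcal R\|_\infty^2\le\|\mathcal R\|_2\|\mathcal R_x\|_2$, Eq. (4) follows. A periodic or quasiperiodic solution is recurrent, so its initial value lies in $\Omega\subset\mathcal M$. This proves (II).

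*Mode selection.* Under the hypotheses of (III), consider the conserved quantity

$$
\mathcal E=H+\omega_1P=[u]^2+\tfrac12[v]^2+\tfrac\beta2\|v\|_2^2-V.\tag{20}
$$

For $\beta>0$ we first show that the SH remainder also vanishes in $L^2$.

Take the sine transform $U(\xi,z)$ of $e^{-i\omega_1z}u$ on a half-line where $\nu_1=\omega_1$. It satisfies

$$
\partial_z(e^{i\xi^2z}U)=i\xi e^{i(\xi^2-\omega_1)z}a .
$$

Since $U$ is bounded in $L^2(d\xi)$, the Fourier transform of $a$ on $k<\omega_1$ lies in $L^2((\omega_1-k)^{1/2}dk)$. We may therefore write $a=a_b+a_r$, where $a_r\in H^{1/4}\subset L^2\cap L^4$ and $\operatorname{spec}a_b\subset[\omega_1-\beta/4,\infty)$.

In the identity $a^2=a_b^2+(2a-a_r)a_r$, the first term has spectrum in $[\omega_2+\beta/2,\infty)$ and the second lies in $L^2$. For the SH we can thus use, in Eq. (18), a cutoff $\zeta$ equal to $1$ for $k\le\beta/8$ and to $0$ for $k\ge\beta/4$, and still have $F_r\in H^{1/4}$. The density $\rho$ is bounded because $m_2(\omega_2)\ne0$. The argument following Eq. (18) now covers all $E>0$, so (19) holds for the SH in the full $H^1$ norm.

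For both $\beta=0$ and $\beta>0$ we can now pass to the limit in Eq. (20). The cross terms with the radiation vanish by weak convergence. For every $\Phi\in\Omega$ we obtain

$$
\mathcal E(\Phi)=\mathcal E(\Psi(0))-\langle K_1g_1,g_1\rangle-\tfrac12\langle K_2g_2,g_2\rangle-\tfrac\beta2\|g_2\|_2^2 .
$$

Hence $\mathcal E$ is constant on $\Omega$.

The modes (2) are critical points of $H+kP$, so along their family $d\mathcal E/dk=(\omega_1-k)\mathcal P'(k)$. The function (3) is analytic and unbounded on $k>\max(\omega_1,\omega_2/2)$, so this derivative has only isolated zeros. On the pure SH modes, $\mathcal E=(\omega_1-k_2/2)P$, and $k_2\ne2\omega_1$ under our hypotheses. Therefore $\Omega$ meets at most countably many phase orbits.

These orbits are distinguished by the weakly continuous quantities $|a|$, $|b|$, and $\bar a^2b$. Indeed, $\bar a^2b=|A|^2m_1(k)$ on the modes (2), and $m_1$ is strictly increasing. The set $\Omega$ is weakly connected, being the limit set of a bounded continuous trajectory. Its image under these three quantities is connected and countable, and so is a single point. This proves (III).

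*Self-trapping threshold.* Every $\Phi\in\Omega$ has power at most $P$. Thus $P<P_{\rm th}$ implies $\Omega=\{0\}$, and $a,b\to0$.

Suppose in addition that $m_j(\omega_j)>0$ for both $j$. Then $K_j$ has no eigenvalue, $\rho_j$ is bounded, and $1/m_j$ is bounded in the lower half-plane. In particular, the interface values of linear solutions lie in $L^2(dz)$. Duhamel's formula and Plancherel's theorem give

$$
\|(a,b)\|_{L^2(Z,Z')}\le C+C\sup_{z\ge Z}|a(z)|\;\|(a,b)\|_{L^2(Z,Z')},
$$

with $C$ independent of $Z$ and $Z'$. Taking $Z$ large, we find that $a$, $b$, and $F_j$ lie in $L^2(0,\infty)$. The bracket in Eq. (17) then converges strongly on $0<E<1$ as well, so $\mathcal R\to0$ in $H^1$.

If pure SH modes exist, they realize every power. Otherwise the modes (2) fill a half-line of $k$, on which $\mathcal P$ is continuous and unbounded. This proves (IV).

As an example, take the parameters simulated in Ref. [2]: identical media, $\sigma=1/2$, $\alpha_1=\alpha_2=-1$, and $\beta=2$. Both (III) and (IV) apply. Every beam either leaves the interface or converges near it to one two-color mode, up to phase. It scatters completely whenever its power is below

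$$
P_{\rm th}=\min_{\mu>0}\left[\frac{(2\mu+1)\big(2\sqrt{1+\mu^2}+1\big)}{\mu}+\frac{(2\mu+1)^2}{2\sqrt{1+\mu^2}}\right].
$$

In conclusion, the stationary modes attract every finite-energy beam at a quadratic interface, for all material parameters. Neither the transient oscillations seen in Ref. [2] nor the oscillatory instabilities reported in Ref. [3] can end in a breather of Eqs. (1). Our argument gives no rate of convergence, and it leaves two finer questions open. Outside the hypotheses of (III), we have not excluded an ever slower drift of $\Phi_z$ along the family of modes. Outside the last case treated in (IV), we have not excluded that the remainder retains some power while it spreads and its amplitude tends to zero.
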